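\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\UU}{\mathcal{U}}

\title{On Supports for Graphs on Surfaces:\\ A Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A support of a hypergraph is a graph on its vertices in which every hyperedge spans a connected subgraph. The main theorem of Raman and Singh states that the intersection hypergraph of two cross-free families of connected subgraphs of a graph of genus $g$ has a support of genus at most $g$. We give a short, self-contained proof of this theorem, with a correction to its hypothesis.

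A correction is unavoidable: we exhibit a cross-free system on a plane graph with twelve vertices that has no planar support. The trouble comes from cycles in the intersection of two subgraphs. We prove the theorem for \emph{even} families, which are defined by the parity of crossings of curves. Evenness coincides with cross-freeness when the intersections have no cycles, or only cycles of a harmless kind. It also holds for non-piercing regions in the plane, and for the regions on surfaces to which Raman and Singh apply their theorem.
\end{abstract}

\section{Introduction}

Given a hypergraph $(X,\mathcal{E})$, a graph $Q$ with vertex set $X$ is called a \emph{support} if $Q[E]$ is connected for all $E\in\mathcal{E}$. Supports are useful when they are sparse. A support of bounded genus has small separators and bounded chromatic number, and this leads to approximation schemes and coloring theorems for the hypergraph.

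Raman and Ray~\cite{RR} constructed planar supports for hypergraphs defined by non-piercing regions in the plane. Raman and Singh~\cite{RS} replaced regions by connected subgraphs of an embedded host graph, and introduced the \emph{cross-free} condition in order to reach surfaces of higher genus.

This paper gives a much shorter proof of their main theorem. We do not prove the statement exactly as printed, because that statement is false. We prove it with cross-freeness replaced by a parity condition, which can differ from it only when two subgraphs of one family share a cycle. The same parity condition is a large part of what makes the proof short.

\subsection{Problems studied}

Let $G$ be a graph embedded in a surface $\Sigma$, and let $\HH$ and $\KK$ be families of connected subgraphs of $G$. For a subgraph $K$, write $\HH_K$ for the set of members of $\HH$ that share a vertex with $K$.

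\medskip\noindent
\begin{tabular}{@{\quad}lp{0.78\textwidth}}
\multicolumn{2}{@{\quad}l}{Intersection Support}\\
\textbf{Input:} & A system $(G,\HH,\KK)$ embedded in $\Sigma$.\\
\textbf{Question:} & Does $\Sigma$ carry a graph $Q$ with vertex set $\HH$ such that $Q[\HH_K]$ is connected for all $K\in\KK$?
\end{tabular}

\medskip\noindent
When the members of $\HH$ are single vertices, called \emph{terminals}, $Q$ is a \emph{primal support}. When the members of $\KK$ are single vertices, $Q$ is a \emph{dual support}.

\subsection{Related Work}

Planar supports go back to Voloshina and Feinberg~\cite{VF}, and Johnson and Pollak~\cite{JP} showed that recognizing the hypergraphs that have one is NP-hard. Dalal, Gangopadhyay, Raman and Ray~\cite{DGRR} derived planar supports for non-piercing regions from their sweeping theorem, which is a result about the plane.

The closest work is~\cite{RS}. We take three ideas from it: bypassing a vertex, cutting a polygon along a non-blocking chord, and induction on depth. Lemma~\ref{lem:chords} below is also from~\cite{RS}, but we give a new proof. A related statement, on unsplittable pairs in $ABAB$-free hypergraphs, is due to Ackerman, Keszegh and P\'alv\"olgyi~\cite{AKP}.

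The parity condition is a known property of pseudodisks; see Buzaglo, Pinchasi and Rote~\cite{BPR}, and Pyrga and Ray~\cite{PR}. Banik, Raman and Ray~\cite{BRR} use it for non-piercing regions. These papers apply it to drawings of graphs with crossings. Here it serves as the invariant of an induction.

\section{Preliminaries}

Throughout, $\Sigma$ is a closed connected surface, and all embeddings and curves are piecewise linear. Graphs are finite and may have parallel edges; loops are deleted whenever they arise. We identify a subgraph of an embedded graph with its set of points in $\Sigma$. Members of a family are non-empty and need not be induced, and two members keep their identities if they become equal. The empty set counts as connected. The \emph{depth} of a vertex is the number of members that contain it.

Let $\alpha,\beta$ be curves, not necessarily simple, neither of which contains an end of the other. Their \emph{parity} $\alpha\cdot\beta\in\mathbb{Z}_2$ is the number of crossings, modulo $2$, after a small perturbation into general position. We use the following standard facts about this mod $2$ intersection number.
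\begin{itemize}
\item[(P1)] Disjoint curves have parity $0$. Parity is unchanged by a homotopy during which neither curve meets an end of the other. In particular, it is unchanged by rerouting the curves inside a disk that contains none of their ends.
\item[(P2)] Two curves in a disk, with four distinct ends on its boundary, have parity $1$ exactly when their ends alternate.
\item[(P3)] Parity is bilinear in the curves, viewed as chains modulo $2$. A cycle that separates $\Sigma$ has parity $0$ with any curve whose ends are on the same side of it. Any two closed curves on the sphere have parity $0$.
\end{itemize}

\begin{definition}[Even]
Sets $A,B\subseteq\Sigma$ form an \emph{even pair} if $\alpha\cdot\beta=0$ whenever $\alpha$ is a curve in $A$ with both ends outside $B$, and $\beta$ is a curve in $B$ with both ends outside $A$. A family is \emph{even} if every two of its members form an even pair.
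\end{definition}

We next recall the condition of~\cite{RS}, where subgraphs are taken to be induced. Let $C$ be a component of the intersection of induced subgraphs $A$ and $B$. An \emph{$A$-exit} of $C$ is an edge from $C$ to a vertex of $A\setminus B$, and \emph{$B$-exits} are defined in the same way. Contracting the edges of $C$ amounts to contracting a spanning tree of $C$ and deleting the resulting loops. This puts the exits in a cyclic order around one vertex.

\begin{definition}[Cross-free]
The subgraphs $A,B$ are \emph{cross-free} if no component of $A\cap B$ has four exits of types $A,B,A,B$ in this cyclic order. A system $(G,\HH,\KK)$ is cross-free if this holds for every two members of $\HH$ and for every two members of $\KK$.
\end{definition}

If $C$ contains a cycle, the cyclic order may depend on the spanning tree, and~\cite{RS} does not specify one. Our results do not depend on how this is resolved. Theorem~\ref{thm:crossfree} needs the condition for just one choice of trees, while the system in Theorem~\ref{thm:false} satisfies it for every choice.

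\begin{definition}[Harmless cycle]
A cycle in $A\cap B$ is \emph{harmless} if it separates $\Sigma$ into two sides, and each of the sets $A\setminus B$ and $B\setminus A$ lies on a single side. The two sets may lie on the same side or on different sides.
\end{definition}

For example, a cycle is harmless if it bounds a disk with no vertex of $A\setminus B$ or $B\setminus A$ inside.

\section{Contribution}

Our main result is the following. The surface need not be orientable, and no condition relates a member of $\HH$ to a member of $\KK$.

\begin{theorem}\label{thm:main}
Let $G$ be embedded in $\Sigma$, and let $\HH$ and $\KK$ be even families of connected subgraphs of $G$. Then $(G,\HH,\KK)$ has an intersection support that embeds in $\Sigma$.
\end{theorem}

A family of single vertices is even, so this includes primal and dual supports. In the language of~\cite{RS}, it gives the following.

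\begin{theorem}\label{thm:crossfree}
Let $(G,\HH,\KK)$ be a cross-free system embedded in the orientable surface of genus $g$. Suppose that, for any two members of the same family neither of which contains the other, every cycle in their intersection is harmless. Then there is an intersection support of genus at most $g$.
\end{theorem}

The main theorem of~\cite{RS} is this statement without the assumption on cycles. That assumption cannot be dropped, even for primal supports with $g=0$.

\begin{theorem}\label{thm:false}
There is a cross-free system $(G,\HH,\KK)$ of connected induced subgraphs of a plane graph, with $\HH$ consisting of single vertices, that has no planar intersection support.
\end{theorem}

The proof of Theorem~\ref{thm:main} saves work over~\cite{RS} in three places. The chord lemma follows from choosing an ear of a triangulation, with no search through a sequence of chords. The invariant survives each step by a single rerouting argument. Finally, we remove the vertices not covered by $\HH$ at the outset, so that dummy subgraphs, the special edge property, the containment order and the analysis of twins are not needed.

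\smallskip\noindent
\textbf{A guide to the reader:}
Section~\ref{sec:compare} compares the two hypotheses, deduces Theorem~\ref{thm:crossfree} from Theorem~\ref{thm:main}, and proves Theorem~\ref{thm:false}. The whole proof of Theorem~\ref{thm:main} is in Sections~\ref{sec:bypass} and~\ref{sec:construct}, which do not use Section~\ref{sec:compare}. Section~\ref{sec:apps} treats geometric regions.

\section{Cross-free and Even Systems}\label{sec:compare}

\begin{proposition}\label{prop:compare}
Let $A,B$ be induced subgraphs of $G$. If they form an even pair, they are cross-free for every choice of spanning trees. Conversely, if they are cross-free for some choice, and every cycle in $A\cap B$ is harmless, they form an even pair.
\end{proposition}

\begin{proof}
A tree has a disk neighborhood. So if four exits alternate around a spanning tree, joining the two $A$-exits and the two $B$-exits through the tree gives curves of parity $1$ by (P2). This proves the first claim.

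For the converse, let $\alpha,\beta$ be as in the definition of an even pair. They can meet only in $A\cap B$. Each visit of $\alpha$ to a component $C$ of $A\cap B$ begins and ends on an $A$-exit, and each visit of $\beta$ begins and ends on a $B$-exit. By (P3), it suffices to treat one visit $\alpha_0$ and one visit $\beta_0$ to the same $C$.

Let $\alpha_1,\beta_1$ be the curves with the same ends that run through the chosen spanning tree of $C$. Modulo $2$, the chains $\alpha_0+\alpha_1$ and $\beta_0+\beta_1$ are sums of cycles of $C$. These cycles are harmless, so (P3) gives $\alpha_0\cdot\beta_0=\alpha_1\cdot\beta_0=\alpha_1\cdot\beta_1$. The last parity is $0$, because the exits do not alternate around the tree.
\end{proof}

If one of $A,B$ contains the other, the pair is vacuously even. Hence Theorem~\ref{thm:crossfree} follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:compare}.

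\begin{figure}[ht]
\centering
\begin{tikzpicture}[every node/.style={circle,draw,fill=white,inner sep=0pt,minimum size=6mm,font=\small}]
\node (p) at (-2.4,0) {$p$};      \node (q) at (2.4,0) {$q$};
\node (m1) at (0,2.1) {$m_1$};    \node (m2) at (0,-2.1) {$m_2$};
\node (x) at (-1.2,0) {$x$};      \node (y) at (-5.2,0) {$y$};
\node (y1) at (0.3,0.95) {$y_1$}; \node (y0) at (0.3,0) {$y_0$};
\node (y2) at (0.3,-0.95) {$y_2$};
\node (x1) at (-3.8,1.1) {$x_1$}; \node (x0) at (-3.8,0) {$x_0$};
\node (x2) at (-3.8,-1.1) {$x_2$};
\draw[very thick] (p)--(m1)--(q)--(m2)--(p);
\draw (p)--(x) (x1)--(x0)--(x2) (y1)--(y0)--(y2);
\foreach \i in {0,1,2} {\draw (p)--(x\i)--(y); \draw (q)--(y\i)--(x);}
\draw (y) .. controls (-4.6,3.8) and (3.4,3.8) .. (q);
\end{tikzpicture}
\caption{The host graph for Theorem~\ref{thm:false}. The cycle $Z$ is drawn thick.}
\label{fig:example}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:false}]
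Start with a $4$-cycle $Z=p\,m_1\,q\,m_2$, as in Figure~\ref{fig:example}. Outside $Z$, draw a path $x_1x_0x_2$ and join its three vertices to $p$ and to a new vertex $y$. Inside $Z$, draw a path $y_1y_0y_2$ and join its three vertices to $q$ and to a new vertex $x$. Add the edges $px$ and $qy$. The counterclockwise rotations at $p$ and $q$ are
\[
p:\ (m_1,x_1,x_0,x_2,m_2,x),\qquad q:\ (m_1,y_1,y_0,y_2,m_2,y).
\]
Put $X=\{x,x_0,x_1,x_2\}$, $Y=\{y,y_0,y_1,y_2\}$ and $W=\{x_1,x_2,y_1,y_2\}$. Let $\HH$ consist of the eight vertices of $X\cup Y$, and let $\KK$ consist of
\begin{itemize}
\item[(i)] the ten edges of $G$ with both ends in $X\cup Y$;
\item[(ii)] the six paths $x_i\,p\,m_k\,q\,y_j$ with $k\in\{1,2\}$ and $(i,j)\in\{(k,k),(k,0),(0,k)\}$;
\item[(iii)] the three subgraphs induced by $Z\cup X$, $Z\cup Y$ and $Z\cup W$.
\end{itemize}

\emph{There is no planar support.} The members of types (i) and (ii) force $16$ distinct edges into any support. None of them joins $x$ to another vertex of $X$, so the hyperedge $X$ needs such an edge. Likewise, $Y$ needs a new edge from $y$ to another vertex of $Y$. The only forced edges within $W$ are $x_1y_1$ and $x_2y_2$, so $W$ needs a third new edge. These three edges are distinct. Thus a support has at least $19>3\cdot 8-6$ edges on $8$ vertices, and is not planar.

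\emph{The system is cross-free.} The members of $\HH$ are disjoint, so consider two members of $\KK$. An alternation requires two exits of each. A member of type (i) never has two exits. Neither does a path of type (ii) paired with a member of type (iii), since the latter contains $Z$ and an end of the path. Three cases remain.
\begin{itemize}
\item \emph{Two paths with the same $k$.} If they share an end, each has one exit. Otherwise they have $(i,j)=(k,0)$ and $(0,k)$. Around $p\,m_k\,q$, the exits lead in order to $x_1,x_0,y_1,y_0$ if $k=1$, and to $x_0,x_2,y_0,y_2$ if $k=2$. In both cases the first and last exits belong to the same path, so there is no alternation.
\item \emph{Two paths with different $k$.} Their intersection has one component at $p$ and one at $q$. At $p$, one path uses edges to $\{m_1,x_1,x_0\}$ and the other uses edges to $\{x_0,x_2,m_2\}$. By the rotation at $p$, the exits do not alternate. The same holds at $q$.
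\item \emph{Two members of type (iii).} Their intersection is $Z$, possibly with the pendant edges $px_1,px_2$ or $qy_1,qy_2$. All exits of one member start in $\{p,x_1,x_2\}$, and all exits of the other start in $\{q,y_1,y_2\}$. In any spanning tree, an edge of the $p$--$q$ path separates these two groups. So the two kinds of exits occupy disjoint intervals of the cyclic order.\qedhere
\end{itemize}
\end{proof}

The cycle $Z$ is not harmless for the pair $Z\cup X$, $Z\cup W$, since it separates $x$ from $x_0$. The step of~\cite{RS} that fails on this example is the claim that bypassing a vertex preserves cross-freeness.

\section{Vertex Bypassing}\label{sec:bypass}

We use two operations on an even family $\FF$ of connected subgraphs of $G$. Each takes place inside a disk $D$. The second relies on the next lemma, which we prove in Section~\ref{sec:chords}. A family of subsets of a cyclically ordered set is \emph{$abab$-free} if it has no members $S,S'$ such that two points of $S\setminus S'$ alternate with two points of $S'\setminus S$.

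\begin{lemma}\label{lem:chords}
Let $\UU$ be an $abab$-free family of sets of vertices of a convex polygon. Then the polygon has a triangulation $P$ such that $P[S]$ is connected for all $S\in\UU$. (On at most three vertices, $P$ is the complete graph.)
\end{lemma}

\noindent\textbf{Contraction.}
An edge $e=uw$ is \emph{full at $u$} if every member containing $u$ contains $e$. For such an edge, take a thin disk $D$ around $e$. To \emph{contract $u$ into $w$}, delete $u$ and $e$, and prolong the other edges at $u$ inside $D$ until they reach $w$. Members keep their other vertices and edges, and gain none.

\medskip\noindent\textbf{Bypassing.}
Let $v$ be a vertex such that no member equals $\{v\}$. Let $e_1,\dots,e_d$ be the edges at $v$ in cyclic order. Take a small disk $D$ around $v$, and subdivide each $e_i$ by a vertex $u_i$ in the interior of $D$. For each member $F$ containing $v$, put
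\[
U_F=\{u_i: e_i \text{ is an edge of } F\}.
\]
These sets are non-empty. They are also $abab$-free: if $u_i,u_k\in U_A\setminus U_B$ alternated with $u_j,u_l\in U_B\setminus U_A$, the curves $u_ivu_k$ and $u_jvu_l$ would have parity $1$ by (P2).

To \emph{bypass $v$}, delete $v$ and the segments $vu_i$, and draw in their place a triangulation $P$ of the polygon $u_1\cdots u_d$ given by Lemma~\ref{lem:chords}. In each member $F$ that contained $v$, replace the deleted part by the connected graph $P[U_F]$.

\begin{lemma}\label{lem:invariant}
Both operations turn an even family of connected subgraphs into an even family of connected subgraphs.
\end{lemma}

\begin{proof}
Members clearly stay connected. Deleting a loop from all members cannot spoil evenness, so we may postpone this. Let $A,B$ be members, and let $A',B'$ be their new versions. Nothing has changed outside the interior of $D$. Moreover, $A\cap D$ and $B\cap D$ are connected; for a contraction, this is where we use that $e$ is full.

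Let $\alpha$ be a curve in $A'$ with ends outside $B'$, and $\beta$ a curve in $B'$ with ends outside $A'$. If $A'$ or $B'$ is a single vertex, the curves are disjoint. Otherwise, we can slide each end of $\alpha$ out of $D$ within $A'\setminus B'$, as follows. An end on $P$ is a vertex $u_i\notin B'$, or lies inside an edge of $P$ that has such a vertex. We slide it to $u_i$ and then outwards along $e_i$. Any other end lies on an edge of $A'$ that belongs to neither $B'$ nor $P$, and this edge leaves $D$. We do the same for $\beta$. By (P1), the parity does not change.

Now reroute each passage of $\alpha$ through $D$ within the connected set $A\cap D$, and each passage of $\beta$ within $B\cap D$. By (P1), the parity again does not change. The new curves lie in $A$ and $B$, with ends outside $B$ and $A$ respectively. Hence their parity is $0$.
\end{proof}

\subsection{Non-blocking Chords}\label{sec:chords}

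\begin{proof}[Proof of Lemma~\ref{lem:chords}]
We use induction on the number $n$ of vertices, the case $n\le3$ being trivial. Restricting all sets to a subset of the vertices keeps the family $abab$-free.

Call a diagonal \emph{non-blocking} if every $S\in\UU$ with vertices strictly on both sides of it contains one of its ends. It suffices to find such a diagonal. Indeed, we can then triangulate the two smaller polygons by induction. Each $S$ either lies in one of them, or has two connected parts that share an end of the diagonal.

Fix a vertex $x$, and let $P_0$ be a triangulation of the other $n-1$ vertices given by induction. Choose a vertex $y$ of degree two in $P_0$ that is not next to $x$ on the original polygon. This is possible because the two vertices next to $x$ are adjacent in $P_0$, while $P_0$ is a triangle or has two non-adjacent vertices of degree two (ears). Let $y^-,y^+$ be the neighbors of $y$. Both $xy$ and $y^-y^+$ are diagonals of the original polygon.

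If $\{x,y\}\in\UU$, then $xy$ is non-blocking, as $\UU$ is $abab$-free. Otherwise, $y^-y^+$ is non-blocking. To see this, let $S\in\UU$ contain $y$ but neither $y^-$ nor $y^+$. Then $y$ is isolated in the connected graph $P_0[S\setminus\{x\}]$, so $S\subseteq\{x,y\}$. As $S\ne\{x,y\}$, we get $S=\{y\}$.
\end{proof}

\section{Construction of Supports}\label{sec:construct}

By Lemma~\ref{lem:invariant}, the family on which we operate stays even, and its members stay connected. We use this without further mention.

\subsection{Primal Support}

\begin{proposition}\label{prop:primal}
Let $\KK$ be an even family of connected subgraphs of $G$, and let $T\subseteq V(G)$. Then there is a graph $G'$ on $T$, embedded in $\Sigma$ and containing $G[T]$ with its original drawing, such that $G'[V(K)\cap T]$ is connected for all $K\in\KK$.
\end{proposition}

\begin{proof}
Take a vertex $v\notin T$. Discard any member equal to $\{v\}$, since it imposes no condition, and bypass $v$. The remaining part of $e_i$ is full at $u_i$, so we may contract each $u_i$ in turn into the other end of $e_i$. The net effect on the vertex sets of the graph and of the members is to remove $v$, and $G[T]$ is untouched. Repeat until only $T$ remains. Each remaining member $K$ has become a connected subgraph with vertex set $V(K)\cap T$.
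\end{proof}

\subsection{Dual Support}

\begin{proposition}\label{prop:dual}
Let $\HH$ be an even family of connected subgraphs of $G$ that covers $V(G)$. Then there is a graph $Q$ on $\HH$, embeddable in $\Sigma$, such that $Q[\HH_K]$ is connected for every connected subgraph $K$ of $G$.
\end{proposition}

\begin{proof}
Let $t$ be the maximum depth, and let $n$ be the number of vertices of depth $t$. We use induction on $(t,n)$ in lexicographic order. If $t=1$, the members partition $V(G)$. Contract each of them to a vertex, and call the result $Q$. The image of $K$ is a connected subgraph of $Q$ with vertex set $\HH_K$.

Now let $t\ge2$, and let $v$ have depth $t$. In each case below, we remove one vertex of depth $t$ or lower its depth, and we create no vertex of depth $t$ or more.

\emph{Case 1: some member $H$ equals $\{v\}$.} Choose another member $H'$ containing $v$. Apply induction to $\HH\setminus\{H\}$, which still covers $V(G)$, and attach $H$ to $H'$ as a leaf. This works because $H\in\HH_K$ implies $H'\in\HH_K$.

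\emph{Case 2: some edge $vw$ is full at $v$.} Since $v$ has maximum depth, $v$ and $w$ lie in the same members. Contract $v$ into $w$. The image of $K$ is connected and meets the same members as $K$, so the graph given by induction works.

\emph{Case 3: otherwise.} Bypass $v$. No $e_i$ was full at $v$, so every $u_i$ has depth less than $t$. If $K$ contains $v$, replace $v$ in $K$ by the whole of $P$. The result is connected and meets the same members, because the members meeting $P$ are exactly those that contained $v$.

Some vertices of $P$ may be uncovered, though not all of them are. Every edge is full at an uncovered vertex, so we can contract these vertices one at a time into neighbors in $P$. As $K$ now contains all of $P$ or none of it, $K$ stays connected and $\HH_K$ does not change. The family again covers all vertices, and the graph given by induction works.
\end{proof}

\subsection{Intersection Support}

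\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $T$ be the set of vertices covered by $\HH$, and let $G'$ be given by Proposition~\ref{prop:primal} for $\KK$ and $T$. The members of $\HH$ lie in $G[T]$, whose drawing is unchanged. So $\HH$ is an even family of connected subgraphs of $G'$, and it covers $V(G')$. Let $Q$ be given by Proposition~\ref{prop:dual} for $G'$ and $\HH$. For each $K\in\KK$, the subgraph $G'[V(K)\cap T]$ is connected and meets exactly the members in $\HH_K$. Hence $Q[\HH_K]$ is connected.
\end{proof}

\section{Applications}\label{sec:apps}

We check that the correction costs nothing in the geometric settings of~\cite{RR,RS}. A family is \emph{non-piercing} if both $A\setminus B$ and $B\setminus A$ are path-connected for all members $A,B$. It is \emph{weakly non-piercing} if at least one of the two always is. Part (a) below uses the closing-up argument that appears in~\cite{BRR}.

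\begin{proposition}\label{prop:regions}
The following families are even: \emph{(a)} non-piercing families on the sphere; \emph{(b)} weakly non-piercing families of simply connected sets on any $\Sigma$.
\end{proposition}

\begin{proof}
Let $\alpha\subseteq A$ and $\beta\subseteq B$ be as in the definition of an even pair.

(a) Close up $\alpha$ by a curve in $A\setminus B$, and $\beta$ by a curve in $B\setminus A$. This adds no crossings, and the two closed curves have parity $0$ by (P3).

(b) Say $A\setminus B$ is path-connected. As $A$ is simply connected, $\alpha$ is homotopic within $A$, with fixed ends, to a curve in $A\setminus B$. The homotopy avoids the ends of $\beta$, and the final curve is disjoint from $\beta$. Now apply (P1).
\end{proof}

\begin{corollary}\label{cor:regions}
Let $\HH$ and $\KK$ be families of connected subcomplexes of a triangulation of $\Sigma$, each of the form \emph{(a)} or \emph{(b)}. Then their intersection hypergraph has a support that embeds in $\Sigma$.
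\end{corollary}

\begin{proof}
Let $G$ be the graph of the triangulation, and replace each region $R$ by the connected subgraph $R\cap G$. Two regions meet exactly when they share a vertex. Both families remain even, since passing to $G$ only restricts the curves that must be tested. Apply Theorem~\ref{thm:main}.
\end{proof}

This recovers the existence of the planar supports of~\cite{RR}, including those for regions with holes. It also gives the supports for regions on surfaces that underlie the geometric packing, covering and coloring results of~\cite{RS}.

\section{Conclusion}

We have shown that even families on a surface have intersection supports on the same surface, and that cross-freeness alone does not guarantee this. Two questions remain. First, our counterexample concerns primal and intersection supports, and we do not know whether cross-freeness without any assumption on cycles suffices for dual supports. Second, the induction in Proposition~\ref{prop:dual} gives no polynomial bound on the number of steps, so it does not settle the question in~\cite{RS} of constructing supports in polynomial time.

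\end{document}
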